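\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mu}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The $H^p$ Corona Problem on the polydisc]{The $H^p$ Corona Problem on the polydisc for $p\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corona data on the polydisc generate $H^p$ for $1<p<\infty$, by a theorem of K.-C.~Lin, and they need not generate $H^\infty$, by a recent counterexample of Pan, Wang and Yu. We settle the remaining range $0<p\le 1$ in the affirmative, in every dimension. The proof covers all $0<p<\infty$ and all product Muckenhoupt weights, with bounds that do not depend on the number of generators. It also gives an ideal theorem of Wolff type and the exactness of the whole Koszul complex. The main tool is an estimate for the $\bar\partial$-equation in mixed tent norms that are stable under multiplication by bounded holomorphic functions.
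\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{description}
\item[$\D$, $\T$] the unit disc and the unit circle; $|I|$ is the normalized Lebesgue measure of a set $I$ in $\T$ or in $\T^n$;
\item[$\p_j$, $\db_j$, $\Delta_j$] the operators $\p/\p z_j$, $\p/\p\bar z_j$ and $\p_j\db_j$; for $A\subset\{1,\dots,n\}$ we put $\p^A:=\prod_{j\in A}\p_j$, and similarly for $\db^A$;
\item[$\one_A$] the vector in $\{0,1\}^n$ whose support is $A$;
\item[$\rho$] $\rho(z):=1-|z|^2$ on $\D$; on $\D^n$, $\rho^\tau:=\prod_j\rho(z_j)^{\tau_j}$ and $\rho^A:=\rho^{\one_A}$;
\item[$\lambda$] the measure $\pi^{-1}\rho^{-2}\,d\mathrm{Area}$ on $\D$, and its products;
\item[$\Gamma(x)$] the cone $\{z:|z-x|<40(1-|z|)\}$ if $x\in\T$, and the product of such cones if $x$ has several coordinates;
\item[$\cN f$] the maximal function $\cN f(x):=\sup_{\Gamma(x)}|f|$;
\item[$\Mu_q$] the weights $w$ on $\T^n$ that satisfy Muckenhoupt's condition with exponent $q$, $1<q<\infty$, over all products of arcs; $[w]_q$ is the constant in this condition;
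\item[$H^p(w;E)$] the holomorphic $f:\D^n\to E$ with $\|f\|_{H^p(w)}:=\|\cN f\|_{L^p(w)}<\infty$; for $w=1$ this is the usual Hardy space, with an equivalent quasi-norm;
\item[$\Lambda E$] the Hilbert sum of the exterior powers $\Lambda^kE$, $k\ge0$;
\item[$\iota_F$] contraction in $\Lambda E$ with a functional $F\in E^*$; its norm is $|F|$.
\end{description}

Hilbert spaces are separable, and their norms are denoted by $|\cdot|$.

\setcounter{section}{-1}
\section{Introduction and Main Results}

Let $F=(f_1,f_2,\dots)$ be a finite or infinite row of holomorphic functions on $\D^n$ such that
\begin{equation}\label{C}\tag{C}
0<\delta\le |F(z)|\le 1,\qquad z\in\D^n .
\end{equation}
The $H^p$ Corona Problem asks whether, for every $g\in H^p(\D^n)$, the division equation
\begin{equation}\label{D}\tag{D}
Fu=\sum_j f_ju_j=g
\end{equation}
has a solution $u\in H^p(\D^n;\ell^2)$. For $p=\infty$ this is the classical Corona Problem, solved for $n=1$ by L.~Carleson \cite{Car}.

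\subsection{Motivations}

For $n\ge2$ the answer is known in two ranges of exponents. It is positive for $1<p<\infty$. This was proved by K.-C.~Lin \cite{Lin1,Lin2}, following the work of S.-Y.~A.~Chang on the bidisc \cite{Ch2}; see also S.-Y.~Li \cite{Li}. Later papers treat analytic polyhedra \cite{Boo}, infinitely many generators \cite{Tre}, and matrix data \cite{TW}. For $p=\infty$ the answer is negative, already for two generators, as W.~Pan, Z.~Wang and J.~Yu have recently shown \cite{PWY}.

As far as we know, the range $0<p\le1$ has remained open. Two things separate it from the known cases. The arguments for $p>1$ use duality and the boundedness of singular integrals on $L^p$. Also, the usual way of passing from $p=2$ to $p=1$ is not available. In the disc a function in $H^1$ is a product of two functions in $H^2$. In the ball it is an absolutely convergent sum of such products \cite{CRW}, so the $H^2$ theorem there (see \cite{Am1,AC}) implies the $H^1$ theorem. On the polydisc this weak factorization is now known to be false for every $n\ge2$ \cite{WF}. We show that division in $H^1$, and in every $H^p$ with $p<1$, is possible nevertheless.

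A second motivation comes from weights. By results of E.~Amar \cite{Am2} and of T.~Trent and B.~Wick \cite{TrW}, solvability of \eqref{D} in weighted $H^2$ spaces, with one bound for all weights, implies solvability in $H^\infty$. In view of \cite{PWY}, some condition on the weight is needed. In the ball, Muckenhoupt weights were treated by C.~Cascante, J.~F\`abrega and J.~Ortega \cite{CFO}. We treat their product analogues, with no relation required between $p$ and the Muckenhoupt exponent.

\subsection{Main Results}

We regard a row as a function with values in the dual of a Hilbert space $E$. In all the statements below $0<p<\infty$, $1<q<\infty$ and $w\in\Mu_q$. The constant $C$ depends only on $n$, $p$, $q$ and $[w]_q$.

\begin{thm}[Main Result]\label{main}
Let $F:\D^n\to E^*$ and $h:\D^n\to\C$ be holomorphic, and suppose that $|h|\le|F|\le1$ on $\D^n$. Let $k\ge0$, and let $g\in H^p(w;\Lambda^kE)$ satisfy $\iota_Fg=0$. Then there is $u\in H^p(w;\Lambda^{k+1}E)$ such that
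\[
\iota_Fu=h^{3n+1}g,\qquad \|u\|_{H^p(w)}\le C\|g\|_{H^p(w)}.
\]
The solution can be chosen to depend linearly on $g$.
\end{thm}

For $k=0$ the condition $\iota_Fg=0$ is automatic, and $\iota_Fu=Fu$. This case is a Hardy space version of T.~Wolff's theorem on ideals \cite[Chapter VIII]{Gar}. Taking $h\equiv\delta$, we obtain the answer to the problem stated above.

\begin{thm}[$H^p$ Corona Theorem]\label{corona}
If $F$ satisfies \eqref{C}, then for every $g\in H^p(w;\C)$ equation \eqref{D} has a solution with
\[
\|u\|_{H^p(w)}\le C\delta^{-3n-1}\|g\|_{H^p(w)}.
\]
\end{thm}

Together with \cite{PWY}, this shows that for $n\ge2$ the $H^p$ Corona Theorem on $\D^n$ holds if and only if $p<\infty$. The next two statements are also consequences of Theorem \ref{main}.

\begin{cor}[Matrix data]\label{matrix}
Let $F$ be a holomorphic function on $\D^n$ whose values are operators from $E$ to $\C^d$, with $\delta^2I\le FF^*\le I$. Then for every $g\in H^p(w;\C^d)$ the equation $Fu=g$ has a solution with
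\[
\|u\|_{H^p(w)}\le Cd\,\delta^{-(3n+1)d}\|g\|_{H^p(w)}.
\]
\end{cor}

\begin{cor}[Taylor spectrum]\label{taylor}
Let $1\le p<\infty$ and $f_1,\dots,f_m\in H^\infty(\D^n)$. The Taylor spectrum of the tuple of multiplications by $f_1,\dots,f_m$ on $H^p(w;\C)$ is the closure of $(f_1,\dots,f_m)(\D^n)$.
\end{cor}

We do not claim that the exponent $3n+1$ is optimal. Its linear growth in $n$, however, cannot be avoided.

\begin{prop}\label{lower}
The exponent $3n+1$ cannot be replaced by $n-1$ in Theorem \ref{main}, or by any number smaller than $n$ in Theorem \ref{corona}.
\end{prop}

The algebraic part of the proof is the Koszul complex of L.~H\"ormander \cite{Hor}, written in the notation of M.~Andersson \cite{And}. The analytic part rests on Wolff's idea of measuring first derivatives quadratically and Laplacians linearly. We do this in each variable separately, using tent norms \cite{CMS} in which the variables carry the exponents $1$, $2$ and $\infty$. Hybrid square and maximal functions of this kind appear in \cite{MPTT}. The embedding theorem for these norms is proved by methods that go back to Chang \cite{Ch1} and to Chang and R.~Fefferman \cite{CF}. The step that replaces duality is Lemma \ref{recover}. It recovers the norms involving a supremum from those that do not, and so lets us alternate between solving $\db$ and multiplying by $F$ with no loss in $p$.

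\section{Corollaries and a Reduction}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{matrix}]
We use the classical reduction to minors \cite{Fuh}. Let $F_1,\dots,F_d$ be the rows of $F$. The functional $\mathbf F:=\iota_{F_d}\cdots\iota_{F_1}$ on $\Lambda^dE$ satisfies $|\mathbf F|^2=\det FF^*\in[\delta^{2d},1]$. By Theorem \ref{corona} we can solve $\mathbf Fv_i=g_i$ for each coordinate $g_i$ of $g$, with the bound $C\delta^{-(3n+1)d}$. Put
\[
u_i:=(-1)^{d-i}\,\iota_{F_d}\cdots\iota_{F_{i+1}}\iota_{F_{i-1}}\cdots\iota_{F_1}v_i .
\]
Contractions anticommute, so $F_iu_i=g_i$ and $F_ju_i=0$ for $j\ne i$. Also $|u_i|\le|v_i|$. Thus $u=\sum_iu_i$ solves the equation, and its norm is at most a constant depending on $d$ and $p$ times $\max_i\|v_i\|_{H^p(w)}$.

To get the stated dependence on $d$, solve for all coordinates at once. The $d$ functions $v_i$ are obtained from the $g_i$ by one linear operator $T$. For independent random signs $\varepsilon_i$ we have $T(\sum\varepsilon_ig_i)=\sum\varepsilon_iv_i$. Kahane's inequality in Hilbert space gives, for every $z$,
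\[
\Big(\sum_i|v_i(z)|^2\Big)^{p/2}\le C_p\,\mathbb E\Big|\sum_i\varepsilon_iv_i(z)\Big|^p .
\]
Take the supremum over cones and integrate. Since $|u|\le d^{1/2}(\sum|v_i|^2)^{1/2}$ and $|\sum\varepsilon_ig_i|\le d^{1/2}|g|$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{taylor}]
Write $F=(f_1,\dots,f_m)$. If $a$ is outside the closure of $F(\D^n)$, a multiple of $F-a$ satisfies \eqref{C}. Theorem \ref{main} with constant $h$ then says that the Koszul complex of $F-a$ is exact. If $a\in F(\D^n)$, then $(F-a)u=1$ has no holomorphic solution, so $a$ is in the spectrum. Finally, the spectrum is closed.
\end{proof}

\subsection{Reduction to smooth data}\label{reduce}

It suffices to prove Theorem \ref{main} when $F$, $h$, $g$ are holomorphic near $\overline\D{}^n$ and $F$ has no zeros on $\overline\D{}^n$.

Indeed, for $0<\varepsilon<1$ write $f^\varepsilon(z):=f((1-\varepsilon)z)$. Dilation maps each cone into itself, so $\cN g^\varepsilon\le\cN g$. On $E\oplus\C e_0$ consider the row
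\[
\widetilde F:=\big(\sqrt{1-\varepsilon^2}\,F^\varepsilon,\ \varepsilon\big).
\]
It has no zeros, $|h^\varepsilon|\le|\widetilde F|\le1$, and $\iota_{\widetilde F}g^\varepsilon=0$. Write the solution for these data as $u_\varepsilon+e_0\wedge v_\varepsilon$, where $u_\varepsilon$ and $v_\varepsilon$ take values in $\Lambda E$. Then
\[
\sqrt{1-\varepsilon^2}\,\iota_{F^\varepsilon}u_\varepsilon+\varepsilon v_\varepsilon=(h^\varepsilon)^{3n+1}g^\varepsilon .
\]
The functions $u_\varepsilon$ and $v_\varepsilon$ are bounded in $H^p(w)$, hence on compact subsets of $\D^n$. Let $u$ be the pointwise weak limit of $u_\varepsilon$ along a fixed ultrafilter converging to $0$. Then $u$ is holomorphic, depends linearly on $g$, and solves the equation. By Montel's theorem and separability, $u$ is also the pointwise weak limit of a sequence $u_{\varepsilon_i}$. So $\cN u\le\liminf\cN u_{\varepsilon_i}$, and Fatou's lemma gives the estimate.

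\section{Proof of the Main Result (Theorem \ref{main})}

\subsection{Preliminaries}

We write $\|\cdot\|_p$ for the norm in $L^p(w)$, and $w(U):=\int_Uw$. The constants implied by $\lesssim$ and $\approx$ depend only on $n$, $p$, $q$ and $[w]_q$. Since $p$ is arbitrary, every estimate may also be used with other exponents.

For a dyadic arc $I\subset\T$ let
\[
Q_I:=\{tx:\ x\in I,\ 1-|I|\le t<1-|I|/2\}.
\]
These boxes partition $\D$, they satisfy $\lambda(Q_I)\approx1$, and $Q_\T=\{|z|<1/2\}$. Let $Q_I^*$ be the $|I|/4$-neighborhood of $Q_I$. For fixed $x$, the sets $Q_I^*$ with $I\ni x$ lie in $\Gamma(x)$ and have bounded overlap. For a dyadic rectangle $R=I_1\times\dots\times I_n$ we put $Q_R:=\prod Q_{I_j}$ and $Q^*_R:=\prod Q^*_{I_j}$.

As a function of any one variable, $w$ belongs to $\Mu_q(\T)$, uniformly for almost all values of the other variables \cite[Section IV.6]{GR}. Weighted inequalities on $\T$ can therefore be applied in each variable. In particular, the strong maximal operator and the Riesz projection in each variable are bounded on $L^t(w)$ for $t\ge q$.

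Fix $r\in(0,1)$ with $qr\le p$. Let $M_j$ be the Hardy--Littlewood operator in $x_j$, and put $\cM_jf:=(M_j|f|^r)^{1/r}$. By $\cM$ we denote the composition of the $\cM_j$ over the variables under consideration. We use three standard facts.

\medskip
\noindent\textbf{(P1)} \emph{For any countable family of functions,}
\[
\Big\|\sum_\alpha\Big(\sum_\beta\sup_\gamma|\cM f_{\alpha\beta\gamma}|^2\Big)^{1/2}\Big\|_p
\lesssim\Big\|\sum_\alpha\Big(\sum_\beta\sup_\gamma|f_{\alpha\beta\gamma}|^2\Big)^{1/2}\Big\|_p .
\]
It is enough to treat one $\cM_j$, and the supremum can be moved inside it. What remains is the boundedness of $M_j$ on $L^{p/r}(w;\ell^{1/r}(\ell^{2/r}))$, where $w\in\Mu_{p/r}$. This is the weighted Fefferman--Stein inequality \cite{AJ}, followed by Rubio de Francia's extrapolation \cite{GR} for the outer sum.

\medskip
\noindent\textbf{(P2)} \emph{If $\varphi\ge0$ is continuous on a closed polydisc and $\varphi^r$ is subharmonic in each variable, then $\cN\varphi\lesssim\cM\varphi$.}

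Indeed, $\varphi^r$ is majorized by its Poisson integral. Call a smooth function on the closed polydisc \emph{polarized} if, in each variable, it is either holomorphic or anti-holomorphic. Then (P2) applies to the norm of any polarized function with values in a Hilbert space.

\medskip
\noindent\textbf{(P3)} \emph{Let $f_\alpha$ be polarized functions of one variable with values in Hilbert spaces, and let $f_\alpha'$ be $\p f_\alpha$ or $\db f_\alpha$ accordingly. Let $\Omega(x)$ be either $\Gamma(x)$ or $\bigcup_{I\ni x}Q_I$. Then for $v\in\Mu_q(\T)$}
\[
\Big\|\sum_\alpha|f_\alpha|\Big\|_{L^p(v)}\approx
\Big\|\sum_\alpha\Big(|f_\alpha(0)|^2+\int_{\Omega(x)}|\rho f'_\alpha|^2\,d\lambda\Big)^{1/2}\Big\|_{L^p(v)} .
\]
For one scalar harmonic function vanishing at $0$, the area function and the nontangential maximal function have comparable norms in $L^p(v)$, for all $0<p<\infty$ and all $v\in\Mu_\infty(\T)$ \cite{GW,Dah}. By the $\Mu_\infty$ extrapolation theorem \cite{CMP}, an inequality valid for all such $p$ and $v$ remains valid, for all such $p$ and $v$, after both sides are replaced by $\ell^s$ sums, $0<s<\infty$. Apply this with $s=2$ to the coordinates of $f_\alpha$, and then with $s=1$ to the index $\alpha$. The maximal functions are then removed by (P2) and (P1). This gives (P3) for $\Gamma(x)$. The dyadic region is contained in $\Gamma(x)$. Conversely, $\Gamma(x)$ is covered by boxes $Q_I$ with $\dist(x,I)\lesssim|I|$, and $\cM1_I(x)\gtrsim1$ for such $I$. So the two versions are equivalent by (P1).

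\subsection{Set-Up}

A \emph{type} is a vector $\tau\in\{0,1,2\}^n$. Let $c=(c(R))$ be a non-negative sequence indexed by the dyadic rectangles. Define
\[
\cT_\tau c(x):=\sum_{I_j:\,\tau_j=2}\Big(\sum_{I_j:\,\tau_j=1}\ \sup_{I_j:\,\tau_j=0}\ c(R)^2\,1_R(x)\Big)^{1/2},
\qquad \|c\|_\tau:=\|\cT_\tau c\|_p .
\]
Here each sum or supremum runs over all choices of the indicated sides of $R$. Thus the $j$-th variable carries the exponent $2/\tau_j$, and the smaller exponents are on the outside. For a function $\phi$ on $\D^n$ with values in a Hilbert space, put
\[
[\phi](R):=\Big(\int_{Q_R}|\phi|^2\,d\lambda\Big)^{1/2},\qquad \|\phi\|_\tau:=\big\|[\rho^\tau\phi]\big\|_\tau .
\]

We consider forms $V=\sum_Bd\bar z^B\wedge V_B$ with $V_B\in C^\infty(\overline\D{}^n;\Lambda E)$, where the $d\bar z_j$ anticommute with the vectors of $E$. Define
\begin{equation}\label{norm}
\|\phi\|_{(B)}:=\sum_{A}\ \sum_{B'\cap B=\varnothing}\|\p^A\db^{B'}\phi\|_{\one_A+\one_{B'}+\one_B},
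\qquad \tn V:=\sum_B\|V_B\|_{(B)} .
\end{equation}
In words, the type of a variable counts the derivatives in that variable, and a factor $d\bar z_j$ counts as the derivative $\db_j$.

Let $F$, $h$, $g$ be smooth data as in Section \ref{reduce}. Put
\[
\sigma:=\frac{F^*}{|F|^2},\qquad W:=\sum_{k=0}^n\sigma\wedge(\db\sigma)^k ,
\]
so that $\sigma$ takes values in $E$ and $F\sigma=1$.

\begin{prop}\label{four}
The following estimates hold.
\begin{enumerate}
\item $\tn{\db V}\lesssim\tn V$, and $\|u\|_{H^p(w)}\lesssim\tn u$ for holomorphic $u$.
\item $\tn{\iota_FV}\lesssim\tn V$.
\item $\tn{h^{3n+1}W\wedge g}\lesssim\|g\|_{H^p(w)}$.
\item There is a continuous linear operator $K$ on $C^\infty(\overline\D)$ with $\db K=I$ whose action $K_j$ in the variable $z_j$ satisfies
\[
\|K_j\phi\|_{(B\setminus\{j\})}\lesssim\|\phi\|_{(B)},\qquad j\in B .
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{four}]
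The antiderivations $\iota_F$ and $\db=\sum_j d\bar z_j\wedge\db_j$ anticommute, because $F$ is holomorphic. So $\nabla:=\iota_F-\db$ satisfies $\nabla^2=0$. We have $\nabla\sigma=1-\db\sigma$, $\nabla\db\sigma=0$ and $(\db\sigma)^{n+1}=0$, whence $\nabla W=1$. Since $\nabla g=0$, the form $V:=h^{3n+1}W\wedge g$ satisfies
\begin{equation}\label{cycle}
\nabla V=h^{3n+1}g,\qquad \tn V\lesssim\|g\|_{H^p(w)} .
\end{equation}

We remove the differentials one at a time. Suppose that $V$ satisfies \eqref{cycle} and contains no $d\bar z_i$ with $i<j$. For such $i$, the part of $\nabla V$ containing $d\bar z_i$ is $-d\bar z_i\wedge\db_iV$, so $\db_iV=0$. Write $V=a+d\bar z_j\wedge b$ with $a$, $b$ free of $d\bar z_j$. Then
\[
V':=V+\nabla K_jb=a+\iota_FK_jb-\sum_{i>j}d\bar z_i\wedge K_j\db_ib
\]
contains no $d\bar z_i$ with $i\le j$. Clearly $\nabla V'=\nabla V$, and $\tn{V'}\lesssim\tn V$ by (1), (2) and (4).

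After $n$ steps we obtain a function $u$ satisfying \eqref{cycle}. This means that $\db u=0$ and $\iota_Fu=h^{3n+1}g$. By (1) it has the required bound. Its component in $\Lambda^{k+1}E$ is the desired solution, and the construction is linear in $g$.
\end{proof}

Part (1) is elementary. Each term of $\|\db_j\phi\|_{(B\cup\{j\})}$, $j\notin B$, is a term of $\|\phi\|_{(B)}$. If $u$ is holomorphic and $z\in\Gamma(x)$, the mean value property bounds $|u(z)|$ by a bounded number of terms $[u](R)$ with $\dist(x_j,I_j)\lesssim|I_j|$ for all $j$. Since $[u](R)\le\cT_0[u]$ on $R$, we get $\cN u\lesssim\cM(\cT_0[u])$, and (P1) applies. The other three parts are proved below.

\subsection{An Embedding Theorem for Mixed Tent Norms}

For a function $f$ holomorphic near $\overline\D{}^n$, with values in a Hilbert space, put
\[
f_A(R):=\sup_{Q_R}\rho^A|\p^Af| .
\]

\begin{lm}\label{square}
\textup{(a)} We have $\|f_A\|_{\one_A}\lesssim\|f\|_{H^p(w)}$.

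\textup{(b)} If $|f|\le1$ and $t\ge q$, then for every measurable $U\subset\T^n$
\[
\big\|\cT_{\one_A}(f_A1_{\{R\subset U\}})\big\|_t\lesssim w(U)^{1/t},
\]
with a constant that depends also on $t$.
\end{lm}

\begin{proof}
Write $z=(z_A,z_{A^c})$, and put
\[
S_A\psi(x):=\Big(\int_{\Gamma(x_A)}|\rho^A\psi(z_A,x_{A^c})|^2\,d\lambda(z_A)\Big)^{1/2}.
\]
Let $\Phi$ be a scalar polarized function and $\psi:=\Phi\,\p^Af$. We claim that
\begin{equation}\label{nomax}
\Big\|\Big(\sup_{Q_R}\rho^A|\psi|\Big)_R\Big\|_{\one_A}\lesssim\|S_A\psi\|_p .
\end{equation}
For a dyadic rectangle $J$ in the variables $A$, let $\psi_J(z_{A^c})$ be the norm of $\rho^A\psi(\cdot,z_{A^c})$ in $L^2(Q_J^*,\lambda)$. In any given variable we can make $\psi$ holomorphic, without changing $|\psi|$, by conjugating $\Phi$ if necessary. Hence $|\psi|^2$ and $\psi_J^r$ are subharmonic in each of their variables. So for $x\in R=J\times R'$,
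\[
\sup_{Q_R}\rho^A|\psi|\lesssim\cN\psi_J(x_{A^c})\lesssim\cM\psi_J(x_{A^c}).
\]
Now (P1) and the bounded overlap of the sets $Q_J^*$ give \eqref{nomax}.

Let $D_j$ be $\p_j$ or $\db_j$, according as a given polarized function is holomorphic or anti-holomorphic in $z_j$. Applying (P3) in one variable after another, we get
\begin{equation}\label{LP}
\|S_B(D^B\Psi)\|_p\lesssim\|\Psi\|_p
\end{equation}
for every polarized $\Psi$ with values in a Hilbert space. Together with \eqref{nomax} for $\Phi=1$, this proves (a).

Now let $|f|\le1$. We show by induction on the cardinality of $A$ that, for disjoint $A$ and $B$,
\begin{equation}\label{induct}
\|S_{A\cup B}(D^B\Phi\cdot\p^Af)\|_p\lesssim\|\Phi\|_p .
\end{equation}
For $A=\varnothing$ this follows from \eqref{LP}. Otherwise take $j\in A$, and put $A':=A\setminus\{j\}$ and $f_1:=\p^{A'}f$. Let $\Phi_1$ be $D^B\Phi$ or its conjugate, chosen to be holomorphic in $z_j$. Then
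\[
|\Phi_1\,\p_jf_1|\le|\p_j(\Phi_1f_1)|+|D_jD^B\Phi|\,|f_1| .
\]
The second term is covered by the case $(A',B\cup\{j\})$. For the first, regard $\rho^{A'\cup B}\Phi_1f_1$ as a holomorphic function of $z_j$ with values in $L^2(\Gamma(x_{A'\cup B}),\lambda)$. By (P3), this term is covered by the case $(A',B)$. So \eqref{induct} holds.

In (b) we may restrict attention to finitely many rectangles $R\subset U$. The Poisson integral of $1_U$ is $\gtrsim1$ on their boxes $Q_R$, and so is a dilate of it sufficiently close to it. The Riesz projections split this dilate into $2^n$ polarized functions $\Phi$, each with $\|\Phi\|_t\lesssim w(U)^{1/t}$. Hence
\[
f_A(R)\lesssim\sum_\Phi\sup_{Q_R}\rho^A|\Phi\,\p^Af|
\]
for the rectangles in question. Apply \eqref{nomax}, and \eqref{induct} with $B=\varnothing$, using the exponent $t$.
\end{proof}

\begin{lm}[Embedding Theorem]\label{embed}
Let $f$ be holomorphic near $\overline\D{}^n$, with $|f|\le1$ on $\D^n$. If $\tau$ and $\tau+\one_A$ are types, then for every sequence $c$
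\[
\|c\,f_A\|_{\tau+\one_A}\lesssim\|c\|_\tau .
\]
\end{lm}

\begin{proof}
For any two sequences we have the pointwise inequality
\begin{equation}\label{holder}
\cT_{\tau+\one_A}(cc')\le\cT_\tau c\cdot\cT_{\one_A}c' .
\end{equation}
To see this, apply H\"older's inequality one variable at a time, in the order prescribed by $\tau+\one_A$. By Minkowski's inequality, each of the two resulting iterated norms can only increase when the smaller exponents are moved to the outside.

Assume that $\|c\|_\tau<\infty$. For $k\in\mathbb Z$ put $U_k:=\{\cT_\tau c>2^k\}$ and
\[
\cR_k:=\big\{R:\ |R\cap U_k|>|R|/2\ge|R\cap U_{k+1}|\big\}.
\]
Every $R$ with $c(R)\neq0$ belongs to exactly one $\cR_k$. Let $c_k$ be the restriction of $c$ to $\cR_k$, and let $\widetilde U_k$ be the union of the rectangles in $\cR_k$. The boundedness of the strong maximal operator on $L^q(w)$ gives $w(\widetilde U_k)\lesssim w(U_k)$.

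Put $t:=p+q$. For $R\in\cR_k$ we have $1_R\lesssim\cM1_{R\setminus U_{k+1}}$. So by (P1),
\[
\|\cT_\tau c_k\|_{2t}\lesssim\big\|1_{\widetilde U_k\setminus U_{k+1}}\cT_\tau c\big\|_{2t}\lesssim2^kw(U_k)^{1/(2t)} .
\]
The function $a_k:=\cT_{\tau+\one_A}(c_kf_A)$ vanishes outside $\widetilde U_k$. By \eqref{holder} and Lemma \ref{square}(b) with the exponent $2t$,
\[
\|a_k\|_t\lesssim2^kw(U_k)^{1/t}.
\]
Since $\cT_{\tau+\one_A}(cf_A)\le\sum_ka_k$, Chebyshev's and H\"older's inequalities give
\begin{align*}
w\{\cT_{\tau+\one_A}(cf_A)>2^m\}
&\le\sum_{k\ge m}w(\widetilde U_k)+2^{-mt}\Big(\sum_{k<m}\|a_k\|_t\Big)^t\\
&\lesssim\sum_{k\ge m}w(U_k)+\sum_{k<m}2^{-(m-k)(t-1/2)}w(U_k).
\end{align*}
Multiply by $2^{mp}$ and sum over $m$. As $t-1/2>p$, the result is $\lesssim\sum_k2^{kp}w(U_k)\lesssim\|c\|_\tau^p$.
\end{proof}

\subsection{Estimates of the Koszul Forms}

\begin{proof}[Proof of Proposition \ref{four}(2)]
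Let $\tau=\one_A+\one_{B'}+\one_B$ be as in \eqref{norm}. By the Leibniz rule,
\[
\big[\rho^\tau\p^A\db^{B'}(\iota_F\phi)\big]\le\sum_{A'\subset A}F_{A'}\cdot\big[\rho^{\tau-\one_{A'}}\p^{A\setminus A'}\db^{B'}\phi\big].
\]
Lemma \ref{embed} bounds the $\|\cdot\|_\tau$ norm of each summand by a term of $\|\phi\|_{(B)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}(3)]
Let $B$ have $k$ elements. The coefficient of $d\bar z^B$ in $h^{3n+1}W\wedge g$ is a sum of $k!$ terms
\[
\pm h^{3n+1}\,\sigma\wedge\db_{j_1}\sigma\wedge\dots\wedge\db_{j_k}\sigma\wedge g,\qquad\{j_1,\dots,j_k\}=B .
\]
The $m$-th derivative of the map $\xi\mapsto\xi^*/|\xi|^2$ has norm at most $C_m|\xi|^{-1-m}$, independently of $\dim E$. Apply $\p^A\db^{B'}$ to one of the terms above, and put $\tau=\one_A+\one_{B'}+\one_B$. By the Leibniz and chain rules, the result is dominated by a bounded number of expressions
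\[
\frac{|h|^{3n+1-l}}{|F|^{k+1+m}}\ |\p^{A_0}g|\ \prod_{i=1}^l|\p^{A_i}h|\prod_{i=l+1}^{l+m}|\p^{A_i}F| ,
\]
where $A_1,\dots,A_{l+m}$ are non-empty and $\sum_{i\ge0}\one_{A_i}=\tau$. In particular, $l+m\le2n$. Since $k\le n$ and $|h|\le|F|\le1$, the first factor is at most $1$. It therefore remains to estimate
\[
\Big\|g_{A_0}\prod_{i=1}^lh_{A_i}\prod_{i=l+1}^{l+m}F_{A_i}\Big\|_\tau .
\]
By $l+m$ applications of Lemma \ref{embed}, this is $\lesssim\|g_{A_0}\|_{\one_{A_0}}$. Lemma \ref{square}(a) finishes the proof.
\end{proof}

\subsection{Main Estimate for the $\db$-Equation}

The Green function of the disc decays too slowly for small $p$. We use instead the logarithm of the primary factor in Tsuji's canonical product \cite{Tsu}. Fix an integer $s\ge1/r$, and put
\[
\omega:=\frac{1-|\zeta|^2}{1-\bar\zeta z},\qquad
G(z,\zeta):=\log|1-\omega|^2+2\operatorname{Re}\sum_{k=1}^{s-1}\frac{\omega^k}k,
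\]
\[
G\mu(z):=\int_\D G(z,\zeta)\,\rho(\zeta)^2\mu(\zeta)\,d\lambda(\zeta).
\]
Since $1-\omega=\bar\zeta(\zeta-z)/(1-\bar\zeta z)$, the function $G\mu$ differs from the Green potential of $\mu$ by a harmonic function. Hence $\Delta G\mu=\mu$.

The operator $G$ is continuous on $C^\infty(\overline\D)$. For the Green potential this is the regularity of the Dirichlet problem. The remaining terms are a constant and power series in $z$ or $\bar z$. Their $m$-th coefficients are bounded by a power of $m$ times the angular Fourier coefficients of $\mu$ of order $\pm m$, so they decay rapidly.

We have $|\omega|\le2$, and $|G|\lesssim|\omega|^s$ when $|\omega|\le1/2$. This and a differentiation give
\begin{equation}\label{kernel}
|G(z,\zeta)|\lesssim|\omega|^s\Big(1+\log\frac1{|\zeta|}+\log\frac{|1-\bar\zeta z|}{|\zeta-z|}\Big),
\qquad \p_zG(z,\zeta)=\frac{\omega^s}{z-\zeta},
\end{equation}
and $\db_zG$ is the conjugate of $\p_zG$.

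Let $e\mu$ be the function that equals the area mean of $\mu$ over $Q_\T$ on $Q_\T$, and vanishes elsewhere. For harmonic $\mu$ we have $e\mu=\mu(0)1_{Q_\T}$. A subscript $j$ means that an operator acts in the variable $z_j$. Operators acting in different variables commute.

\begin{lm}\label{green}
Let $\tau^0$, $\tau^1$, $\tau^2$ be types that agree outside the $j$-th coordinate, with $\tau^k_j=k$. Then for bounded measurable $\phi$
\begin{gather}
\|e_j\phi\|_{\tau^1}\lesssim\|\phi\|_{\tau^0},\label{mean}\\
\|G_j\phi\|_{\tau^0}+\|e_jG_j\phi\|_{\tau^1}+\|\p_jG_j\phi\|_{\tau^1}+\|\db_jG_j\phi\|_{\tau^1}\lesssim\|\phi\|_{\tau^2}.\label{pot}
\end{gather}
\end{lm}

\begin{proof}
The sequence $[\rho^{\tau^1}e_j\phi]$ is supported on the rectangles with $I_j=\T$, where it is $\lesssim[\rho^{\tau^0}\phi]$. For a sequence with this support the value of $\tau_j$ is immaterial. This proves \eqref{mean}. It also reduces the second term in \eqref{pot} to the first.

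For dyadic arcs $I$, $J$ put $\ell:=|I|+|J|+\dist(I,J)$. If $z\in Q_J$ and $\zeta\in Q_I$, then $|1-\bar\zeta z|\approx\ell$ and $|\omega|\approx|I|/\ell$. Moreover $|z-\zeta|\gtrsim\ell$, unless the two boxes touch, in which case $\ell\approx|I|\approx|J|$. Consider the kernels $G(z,\zeta)$ and $\rho(z)\p_zG(z,\zeta)$ as operators from $L^2(Q_I,\lambda)$ to $L^2(Q_J,\lambda)$. By \eqref{kernel} and the Schur test, their norms are at most constant multiples of
\[
a_0(J,I):=\Big(\frac{|I|}\ell\Big)^s\qquad\text{and}\qquad a_1(J,I):=\frac{|J|}\ell\Big(\frac{|I|}\ell\Big)^s .
\]
These bounds hold for the absolute values of the kernels, so they apply to vector-valued functions. For $x_j\in J$ we have $\ell\gtrsim|I|+\dist(x_j,I)+|J|$. Summing geometric series, we obtain
\begin{equation}\label{tails}
\sup_{J\ni x_j}a_0(J,I)+\sum_{J\ni x_j}a_1(J,I)\lesssim\Big(\frac{|I|}{|I|+\dist(x_j,I)}\Big)^s\lesssim\cM_j1_I(x_j).
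\end{equation}

Put $c:=[\rho^{\tau^2}\phi]$. Let $\gamma_I(x')$ be the tent functional, in the variables other than $x_j$, of the sequence $R'\mapsto c(I\times R')$. The norms in \eqref{pot} that we still have to estimate are those of sequences dominated by
\[
\sum_Ia_k(J,I)\,c(I\times R'),\qquad k=0,1 .
\]
By the triangle inequality and \eqref{tails}, the functional $\cT_{\tau^k}$ of such a sequence is $\lesssim\sum_I\cM_j1_I(x_j)\gamma_I(x')$. By (P1), the norm of this sum is $\lesssim\|\sum_I1_I\gamma_I\|_p$. The last expression equals $\|c\|_{\tau^2}$, because the sums of type $2$ are outermost.
\end{proof}

The Littlewood--Paley inequality (P3) does not allow a supremum inside the norm. The next lemma deals with this by removing all the variables of type $0$ at once.

\begin{lm}\label{recover}
Let $\tau$ be a type, and let $Z:=\{j:\tau_j=0\}$. For $\phi$ smooth on $\overline\D{}^n$,
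\[
\|\phi\|_\tau\lesssim\sum_L\|L\phi\|_{\tau(L)} .
\]
The sum is over all products $L=\prod_{j\in Z}L_j$ with $L_j\in\{e_j,\p_j,\db_j,\Delta_j\}$. The type $\tau(L)$ agrees with $\tau$ outside $Z$. For $j\in Z$ it equals $2$ if $L_j=\Delta_j$, and $1$ otherwise.
\end{lm}

\begin{proof}
In one variable, $\phi-G\Delta\phi$ is harmonic and smooth on $\overline\D$. So
\[
\phi=P^+\phi+P^-\phi+G\Delta\phi,
\]
where $P^+\phi$ is holomorphic, and $P^-\phi$ is anti-holomorphic and vanishes at $0$. It follows that
\begin{equation}\label{ident}
\p P^+=\p-\p G\Delta,\quad\db P^-=\db-\db G\Delta,\quad eP^+=e-eG\Delta,\quad eP^-=0 .
\end{equation}

Apply this decomposition in every variable of $Z$. Consider a term in which $G_j\Delta_j$ is chosen for $j\in Z_0$, and $P_j^\pm$ is chosen for $j\in Y:=Z\setminus Z_0$. By \eqref{pot}, its norm is $\lesssim\|\psi\|_{\tau'}$, where
\[
\psi:=\prod_{j\in Y}P^\pm_j\prod_{j\in Z_0}\Delta_j\ \phi,\qquad\tau':=\tau+2\cdot\one_{Z_0} .
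\]
The variables of type $0$ for $\tau'$ are exactly those in $Y$, and $\psi$ is polarized in them.

Let $\alpha$ and $\beta$ run over the dyadic rectangles in the variables of types $2$ and $1$ for $\tau'$, respectively. Let $\psi_{\alpha\beta}(z_Y)$ be the restriction of $\rho^{\tau'}\psi(z_Y,\cdot)$ to $Q_\alpha\times Q_\beta$, regarded as a vector in $L^2(\lambda)$. If $x\in R=R_Y\times\alpha\times\beta$, then (P2) gives
\[
[\rho^{\tau'}\psi](R)\lesssim\cM|\psi_{\alpha\beta}|(x_Y).
\]
Hence, by (P1),
\[
\|\psi\|_{\tau'}\lesssim\Big\|\sum_\alpha1_\alpha\Big(\sum_\beta1_\beta\,|\psi_{\alpha\beta}(x_Y)|^2\Big)^{1/2}\Big\|_p .
\]
No supremum is left. Once the variables outside $Y$ are fixed, $(1_\beta\psi_{\alpha\beta})_\beta$ is, for each $\alpha$, a polarized function of $z_Y$ with values in a Hilbert space.

Apply the dyadic version of (P3) in each variable of $Y$ in turn. Each application adds one variable to the inner quadratic sum, and leaves a Hilbert space valued function that is polarized in the remaining ones. We get
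\[
\|\psi\|_{\tau'}\lesssim\sum\Big\|\prod_{j\in Y}L_j\ \psi\Big\|_{\tau'+\one_Y},
\]
where $L_j\in\{e_j,\p_j\}$ if $P_j^+$ was chosen, and $L_j\in\{e_j,\db_j\}$ if $P_j^-$ was chosen. By \eqref{ident}, each non-zero $L_jP^\pm_j$ equals $L_j-L_jG_j\Delta_j$. By \eqref{pot}, $L_jG_j\Delta_j$ in type $1$ is controlled by $\Delta_j$ in type $2$. This gives terms of the stated form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}(4)]
For $b\in C^\infty(\overline\D)$ the function $b-\db G\p b$ is annihilated by $\p$. Let $\eta$ be its anti-holomorphic primitive with $\eta(0)=0$, and define
\[
Kb:=G\p b+\eta .
\]
Then $K$ is continuous on $C^\infty(\overline\D)$, and
\begin{equation}\label{Kid}
\db Kb=b,\qquad\Delta Kb=\p b,\qquad\p Kb=\p G\p b,\qquad eKb=eG\p b .
\end{equation}

Let $j\in B$. Take any term of $\|K_j\phi\|_{(B\setminus\{j\})}$ and apply Lemma \ref{recover} to it. We obtain a bounded number of norms $\|L_jK_jL'\phi\|_\tau$. Here either $L_j\in\{e_j,\p_j,\db_j\}$ and $\tau_j=1$, or $L_j=\Delta_j$ and $\tau_j=2$. The operator $L'$ is a product of derivatives and of operators $e_i$ in the other variables.

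Let $\tau^1$ and $\tau^2$ be obtained from $\tau$ by setting the $j$-th coordinate equal to $1$ and $2$. By \eqref{Kid} and \eqref{pot},
\[
\|L_jK_jL'\phi\|_\tau\lesssim\|L'\phi\|_{\tau^1}+\|\p_jL'\phi\|_{\tau^2}.
\]
Use \eqref{mean} to delete each factor $e_i$, returning that variable to type $0$. What remains are norms of the form
\[
\|\p^A\db^{B'}\phi\|_{\one_A+\one_{B'}+\one_B}.
\]
In them $B'\cap B=\varnothing$, because Lemma \ref{recover} adds derivatives only in variables of type $0$, while the variables in $B\setminus\{j\}$ have type at least $1$. So these norms are terms of $\|\phi\|_{(B)}$.
\end{proof}

This completes the proof of Proposition \ref{four}, and with it the proof of Theorem \ref{main}.

\section{Necessity of a Large Exponent}

\begin{proof}[Proof of Proposition \ref{lower}]
We use the standard example for the Brian\c con--Skoda theorem:
\[
F:=n^{-1/2}(z_1^n,\dots,z_n^n),\qquad h:=z_1\cdots z_n .
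\]
The inequality between the arithmetic and geometric means gives $|h|\le|F|\le1$. The monomial $h^{n-1}$ is not in the ideal $(z_1^n,\dots,z_n^n)$, even in the ring of formal power series. This proves the first statement.

For $0<\varepsilon<1$, the row $\frac13(F,\varepsilon-h)$ satisfies \eqref{C} with $\delta=\varepsilon/5$. Let $v$ be the last coordinate of any holomorphic solution of \eqref{D} for this row, with $g=1$. Modulo the same ideal we have $(\varepsilon-h)v=3$, and hence
\[
v=3\sum_{k=0}^{n-1}\varepsilon^{-k-1}h^k .
\]
So the Taylor coefficient of $v$ at the monomial $h^{n-1}$ is $3\varepsilon^{-n}$. This coefficient is a bounded functional on $H^p(w;\C)$. Therefore $\|v\|_{H^p(w)}\ge c\,\delta^{-n}$, with $c>0$ independent of $\delta$.
\end{proof}

For $n\ge3$ this example excludes a bound of order $\delta^{-2}\log(1/\delta)$, which is the order stated for rows in \cite{TW}. No result of that paper is used above.

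\end{document}
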